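\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hL}{\widehat{\Lambda}}

\begin{document}

\title{Bond-animal, polygon and walk generating functions\\
at fixed rational anisotropy are not D-algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-variable generating functions of directed bond-animals and self-avoiding polygons are known not to be D-finite, but this does not decide the nature of any one-variable specialisation. We give each vertical bond a fixed rational weight $\lambda$ and count by the total number of bonds. For every $\lambda\neq0,\pm1$, the resulting series for directed bond-animals and for polygons on the square lattice satisfy no algebraic differential equation, linear or not.

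The same holds for unrestricted bond-animals and bond-trees for all but finitely many rational $\lambda$, and for self-avoiding walks on the honeycomb lattice whenever the numerator of $\lambda$ is even. The proofs are $p$-adic. They cover weights arbitrarily close to the isotropic value $\lambda=1$, which itself remains open.
\end{abstract}

\section{Introduction}

Animals, polygons and walks on a planar lattice are the basic discrete models of polymers. Their enumeration has been studied for decades, and none of the unrestricted families has been counted exactly.

\begin{defn}
A \emph{bond-animal} is a finite connected set of bonds of the square lattice, taken up to translation. It is a \emph{tree} if it has no cycle and a \emph{polygon} if it is a single cycle. It is \emph{directed} if all its bonds can be reached within it from one vertex, the root, by north and east steps.

We also consider \emph{self-avoiding walks} from the origin of the honeycomb lattice. We draw this lattice as a brick wall, keeping the vertical bond from $(u,j)$ to $(u,j+1)$ only when $u+j$ is even.
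\end{defn}

Directed \emph{site}-animals have an algebraic generating function \cite{Dhar}. Guttmann and Enting \cite{GE} proposed that other models stay unsolved because their generating functions are not D-finite, and that this can be detected by counting horizontal and vertical bonds separately. Rechnitzer developed his ``haruspicy'' for this purpose \cite{H1}. He proved that the two-variable series of polygons \cite{H2} and of directed bond-animals \cite{H3} are not D-finite in the vertical variable.

The series of real interest have only one variable, and these theorems do not pass to them. As pointed out in \cite{H3}, the series
\begin{equation}\label{eq:example}
\sum_{n\geq1}\frac{y^n}{(1-x^n)(1-x^{n+1})}
\end{equation}
is not D-finite, yet is rational on the line $y=x$. The same difficulty arises for the three-dimensional Ising model. There Tu \cite{Tu} obtains non-D-finiteness at fixed coupling ratios outside a countable set, which might contain every positive rational. For the Ising model in a fixed field, arithmetic arguments do reach specific parameter values; see Luo and Tian \cite{LT} and the work cited there.

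Here we treat the lines $y=\lambda x$ for explicit rational $\lambda$. For directed bond-animals and polygons we settle every such line except $y=\pm x$ and the trivial $y=0$, and we exclude nonlinear differential equations as well as linear ones. We also treat bond-animals, trees and honeycomb walks.

Section~\ref{sec:gf} states the result and proves a $p$-adic test for differential transcendence. Section~\ref{sec:proof} applies the test to the five models. The version of haruspicy that we need is proved in Appendix~\ref{sec:haru}.

\section{Anisotropic and differentially algebraic generating functions}\label{sec:gf}

For each family let $F(x,y)=\sum_n H_n(x)y^n$ be its generating function, with $x$ marking horizontal bonds and $y$ vertical bonds. We write $B$, $P$, $A$, $T$ and $C$ for the series of directed bond-animals, polygons, all bond-animals, trees and honeycomb walks. Put
\[
F_\lambda(z)=F(z,\lambda z)=\sum_{n\geq0}\lambda^nz^nH_n(z).
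\]

\begin{defn}
A power series $f(z)$ is \emph{D-algebraic} if $\Phi(z,f,f',\dots,f^{(r)})=0$ for some nonzero complex polynomial $\Phi$. It is \emph{D-finite} if it satisfies such an equation which is linear in $f,\dots,f^{(r)}$.
\end{defn}

We use the standard facts that D-algebraic series form a ring, closed under $z\mapsto cz$, and that $f(z)$ is D-algebraic if and only if $f(z^2)$ is. Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a nonzero rational number.
\begin{enumerate}
\item[(i)] If $\lambda\neq\pm1$, then $B_\lambda$ and $P_\lambda$ are not D-algebraic.
\item[(ii)] If $(p-1)|v_p(\lambda)|\geq15$ for some prime $p$, then $A_\lambda$ and $T_\lambda$ are not D-algebraic. Only finitely many $\lambda$ fail this condition.
\item[(iii)] If $v_2(\lambda)\geq1$, then $C_\lambda$ is not D-algebraic.
\end{enumerate}
\end{theorem}

For example, all five series are covered when $\lambda=1000/999$.

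The $H_n$ are rational functions with poles at roots of unity \cite{H1}. The proofs in \cite{H2,H3} show that these poles are dense on the unit circle, and then apply a test from \cite{BMR}. Over the complex numbers this information is lost in $F_\lambda$, whose defining sum converges only well inside the circle. However, if $p$ divides the numerator of $\lambda$, then the sum is finite modulo every power of $p$, and the poles remain visible.

Fix a prime $p$, and define subrings of $\Z_p[[z]]$ by
\[
\Lambda=\Z_p\Big[z,\ \frac1{1-z^j}\ (j\geq1)\Big],\qquad
\Lambda_k=\Z_p\Big[z,\ \frac1{1-z^j}\ (k\nmid j)\Big].
\]
If an element of one of these rings has all its coefficients divisible by $p$, then so does its numerator, and its quotient by $p$ lies in the same ring. Let $\hL$ consist of the series that are congruent, modulo each power of $p$, to an element of $\Lambda$. This is a ring of analytic elements in Krasner's sense \cite{Robert}, and it is closed under $d/dz$. The reduction $\bar h$ of $h\in\hL$ modulo $p$ is a rational function over $\mathbb{F}_p$.

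Let $\zeta\in\overline{\mathbb{Q}}_p$ be a root of unity of order $k$, with $p\nmid k$. Put $\cO=\Z_p[\zeta]$ and $z=\zeta+t$. Then $\cO/p$ is a field in which $\bar\zeta$ has order $k$. Each $1-z^j$ is nonzero in $(\cO/p)((t))$, and hence invertible in $(\cO/p^m)((t))$. So every element of $\hL$ has a Laurent expansion at $\zeta$ modulo $p^m$, compatible with products and derivatives. Elements of $\Lambda_k$ have no principal part.

\begin{theorem}\label{thm:test}
Let $f\in\hL$ have rational coefficients. Suppose that for infinitely many $k$ prime to $p$ there are a root $\zeta$ of order $k$ and a decomposition
\[
f=g+p^mh,\qquad g\in\Lambda_k,\quad h\in\hL,
\]
where $m\to\infty$ with $k$, and where one of the following holds.
\begin{enumerate}
\item[(a)] $\bar h$ has a simple pole at $\bar\zeta$.
\item[(b)] $m\geq2k/(p-1)$, and modulo $p^m$ the principal part of $h$ at $\zeta$ is $\sum_i i!\,c_it^{-i-1}$, for a polynomial $\sum_ic_i\tau^i\in\cO[\tau]$ whose reduction modulo $p$ has degree $k-1$.
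\end{enumerate}
Then $f$ is not D-algebraic.
\end{theorem}

The proof linearises the equation, as in the classical gap and growth theorems for D-algebraic series \cite{LR,SS}. For a different use of congruences to disprove D-finiteness, see \cite{GP}.

\begin{proof}
Suppose that $\Phi(z,f,\dots,f^{(r)})=0$, and abbreviate the left side to $\Phi(f)$. Since $f$ has rational coefficients, we may take $\Phi$ to have integer coefficients. Choose it of least total degree in $f,\dots,f^{(r)}$. Then the series $a_i=(\partial\Phi/\partial f^{(i)})(f)\in\hL$ are not all zero. Put $\cL=\sum_ia_i(d/dz)^i$. Taylor's formula gives $\Phi(g)\equiv-p^m\cL h\pmod{p^{2m}}$. As $\Phi(g)\in\Lambda_k$,
\begin{equation}\label{eq:lin}
\text{$\cL h$ has no principal part at $\zeta$ modulo $p^m$.}
\end{equation}
Note that for large $k$ the point $\bar\zeta$ avoids the zeros and poles of any fixed nonzero rational function over $\mathbb{F}_p$.

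(a) The adjoint operator $\cL^*u=\sum_i(-1)^i(a_iu)^{(i)}$ is nonzero, so $\cL^*z^j\neq0$ for some $j\leq r$. Write $\cL^*z^j=p^\kappa\psi$ with $\psi\in\hL$ and $\bar\psi\neq0$. Derivatives have no residue, so \eqref{eq:lin} gives
\[
0\equiv\operatorname{res}(z^j\cL h)\equiv p^\kappa\operatorname{res}(h\psi)\pmod{p^m}.
\]
For large $k$ we have $m>\kappa$, and $\bar h\bar\psi$ has a simple pole at $\bar\zeta$. Then $\operatorname{res}(h\psi)$ is a unit, which is a contradiction.

(b) Let $p^\kappa$ be the highest power of $p$ dividing every $a_i$. Let $r'$ be the largest $i$ for which $a_i/p^\kappa$ is nonzero modulo $p$. Each $a_i$ is congruent modulo $p^m$ to an element of $\Lambda_k$, so $a_i/p^\kappa$ is a power series in $t$ modulo $p^{m-\kappa}$.

Represent a principal part $\sum i!\,c_it^{-i-1}$ by $\sum c_i\tau^i$. Then $d/dt$ acts as multiplication by $-\tau$, and multiplication by $t$ acts as $d/d\tau$. Hence, for large $k$, the principal part of $p^{-\kappa}\cL h$ is represented by a polynomial in $\cO[\tau]$ whose coefficient of $\tau^{k-1+r'}$ is a unit. Now \eqref{eq:lin} forces
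\[
m-\kappa\leq v_p\big((k-1+r')!\big)\leq\frac{k+r'}{p-1}\leq\frac m2+r',
\]
which is false for large $k$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

The square-lattice series are symmetric in $x$ and $y$, so for them $F_\lambda(z)=F_{1/\lambda}(\lambda z)$. We may therefore assume throughout that $v=v_p(\lambda)\geq1$, with $p$ as in the statement in cases (ii) and (iii). It remains to find the first $H_n$ with a pole at a given root of unity, and to control that pole modulo $p$.

\subsection{Configurations that cause new poles}

\emph{Level} $j$ is the horizontal line at height $j$, and \emph{row} $j$ lies between levels $j$ and $j+1$.

\begin{defn}
An \emph{arrangement} is a finite set of \emph{posts}, together with a left-to-right order of the posts on each level. A post occupies an interval of levels and has one vertical bond in each row between them; it may be a single point. Consecutive posts on a level bound a \emph{gap}. Some gaps are declared \emph{full}, and the full gaps must connect all the posts.

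A \emph{placement} gives each post an integer abscissa, strictly increasing along each level, up to translation. Its weight is $x$ raised to the total length of the full gaps. On the honeycomb lattice we prescribe the parity of each post and allow only even horizontal translations. We set $\nu=1$ for the square lattice and $\nu=2$ for the honeycomb lattice.
\end{defn}

Every animal is a placement of an arrangement: take as posts its maximal vertical segments and the remaining ends of its maximal horizontal runs. Up to vertical translation, only finitely many arrangements arise from animals with $n$ vertical bonds. Whether an animal is directed, a polygon or a path depends only on its arrangement.

\begin{defn}
A \emph{cut} divides the posts into two nonempty \emph{halves} $L$ and $R$, each connected by gaps (full or not), so that $L$ precedes $R$ on every level. The full gaps between the halves are its \emph{long lines}, and their number is its \emph{weight}. The cut \emph{spans} the rows between its lowest and highest long lines.
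\end{defn}

Cuts play the part of the sections of \cite{H1}. In each half we measure abscissae outwards from a common origin, so the length of a long line is the sum of the abscissae of its ends. This splits the weight of a placement into one factor for each half. The \emph{regularised sum} of a half is the sum of its factor over its own placements, with geometric series evaluated by $\sum_{i\geq0}u^i=1/(1-u)$ whether or not they converge. Appendix~\ref{sec:haru} justifies this convention and proves the following lemma.

\begin{lemma}\label{lem:haru}
Fix an arrangement.
\begin{enumerate}
\item[(1)] Each row spanned by a cut contains a vertical bond of each half. In particular, a cut of weight $w$ needs at least $2w-2$ vertical bonds.
\item[(2)] Give each full gap $\gamma$ its own variable $x_\gamma$. The generating function of the placements is a finite sum of terms of the form $\text{monomial}/\prod_J(1-u_J^\nu)$. Here $J$ runs over a set of cuts whose right halves have linearly independent indicator vectors, and $u_J$ is the product of the variables of the long lines of $J$.
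\item[(3)] Let $\xi^\nu$ have order $k$. Suppose that exactly one cut has weight divisible by $k$, and that this weight is $k$. Then the value at $x=\xi$ of $1-x^{\nu k}$ times the generating function is the product of the regularised sums of the two halves of that cut.
\end{enumerate}
\end{lemma}

We call a cut \emph{singular} if its weight is divisible by $k$. By (2), an arrangement contributes an element of $\Lambda$, and on the square lattice it contributes an element of $\Lambda_k$ if it has no singular cut.

Regularised sums factorise at any row where the half has a single vertical bond, because the constraints above and below that bond are independent. If the bond is at abscissa $a$ and has $j$ long lines below it, then the part below contributes a constant times $s^a$, where $s=x^j$. To compute the next factor, we put the next single bond at $0$, multiply $s^a$ by the weight of the levels in between, and sum.

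\subsection{Directed bond-animals}

By Lemma~\ref{lem:haru}, $H_n\in\Lambda_k$ for $n<2k-2$. An animal with $2k-2$ vertical bonds and a singular cut has long lines on levels $1,\dots,k$, and one vertical bond of each half in each row. These are among the 2-directed animals of \cite{H3}.

A horizontal run can start only at the root or at the top of a vertical bond. So the left half consists of the root and the left vertical bonds, and the singular cut is unique. Hence $H_{2k-2}=N/(1-x^k)$ with $N\in\Lambda_k$.

\begin{lemma}\label{lem:dir}
If $\zeta$ has order $k\geq2$, then
\[
N(\zeta)=\frac{-\zeta}{k(1-\zeta)^3}\prod_{j=1}^{k-2}
\frac{\zeta^j(1+\zeta-\zeta^2-\zeta^{j+1})}{(1-\zeta)^2(1-\zeta^j)(1-\zeta^{j+1})}.
\]
\end{lemma}

\begin{proof}
In the left half, the root and the successive vertical bonds move weakly to the right. The $j$th displacement lengthens $j$ long lines. So the left sum is $\prod_{j=1}^{k-1}(1-\zeta^j)^{-1}=1/k$.

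In the right half, level $1$ contributes $1/(1-x)$, since its run may continue past the vertical bond. On an intermediate level, put the upper bond at $0$ and the lower one at $a$. The run coming from the left stops at some $e\leq a$, where $e=a$ means that it meets the lower bond. A further run starts at $a$. One of the two runs must cover $0$.

If $a\leq0$, the weight is $x^{-a}(1-x)^{-1}\sum_{e\leq a}x^e=-x/(1-x)^2$. If $a>0$, then $0\leq e\leq a$ and the weight is $(1-x^{a+1})/(1-x)^2$. Multiplying by $s^a$ and summing gives
\[
\frac{s(1+x-x^2-sx)}{(1-x)^2(1-s)(1-sx)},\qquad s=x^j,\quad 1\leq j\leq k-2.
\]
The top level contributes $-x/(1-x)^2$, as in the case $a=0$.
\end{proof}

For $k=2$ and $k=3$ the formula gives $1/16$ and $(\zeta^2-\zeta)/81$. These agree with the functions $H_2$ and $H_4$ listed in \cite{H3}.

In \cite{H3} a factor of the same form is shown to be nonzero by taking complex absolute values. We imitate this modulo $p$ by choosing
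\[
k=p^r+1,\qquad r\geq1.
\]
Then the $r$th power of the Frobenius automorphism sends $\bar\zeta$ to $\bar\zeta^{-1}$. Suppose that $1+\zeta-\zeta^2\equiv\zeta^{j+1}\pmod p$. Multiplying this congruence by its image under that automorphism gives $3-\zeta^2-\zeta^{-2}\equiv1$. Thus $\zeta^2\equiv1$, which is impossible since $k>2$.

So $N(\zeta)$ is a unit. Theorem~\ref{thm:test}(a) applies to $B_\lambda$, with $m=(2k-2)v$ and with $g$ the sum of the terms $n<2k-2$.

\subsection{Bond-animals and trees}

Here the first pole has high order, and we use Theorem~\ref{thm:test}(b). Let $k\geq2$ be prime to $p$, and put $n_0=2k-2$.

We take only the maximal vertical segments as posts, and sum over the dangling horizontal runs. The two outer runs on each level give $(1-x)^{-2}$. A gap of length $d$ is either \emph{bridged}, with weight $x^d$, or broken, with total weight
\[
\sum_{i=0}^{d-1}(i+1)x^i=\frac1{(1-x)^2}-\frac{x^d}{(1-x)^2}-\frac{d\,x^d}{1-x}.
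\]
The bridged gaps must connect the posts, and for $T$ they must form a tree.

Choose one of the three terms for each broken gap. Call a gap full if it carries the factor $x^d$, and \emph{marked} if it also carries the factor $d$. Marking $\gamma$ amounts to applying $x_\gamma\,\partial/\partial x_\gamma$. So $H_n$ is a combination, with coefficients in $\Z[1/(1-x)]$, of such derivatives of the sums in Lemma~\ref{lem:haru}(2). In particular $H_n\in\Lambda$, and $H_n\in\Lambda_k$ for $n<n_0$.

Put $t=x-\zeta$. Let $\cD\subset\cO((t))$ consist of the series whose coefficient of $t^{-i-1}$ lies in $i!\,\cO$ for every $i\geq0$. It is stable under $d/dt$ and under multiplication by $\cO[[t]]$.

\begin{lemma}\label{lem:tail}
If $0\leq j<n_0$, then $(15j)!\,H_{n_0+j}\in\cD$.
\end{lemma}

\begin{proof}
Consider an arrangement with $n=n_0+j$ vertical bonds and at least one singular cut. Since $n<4k-2$, every singular cut has weight exactly $k$. Each spans an interval of at least $k-1$ rows. The intersection of all these intervals is the intersection of two of them, say $I$ and $I'$, which may be equal.

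Call a row \emph{good} if it lies in $I\cap I'$ and has exactly two vertical bonds. If there are $G$ good rows, then $n\geq2|I\cup I'|+|I\cap I'|-G$. Hence
\[
G\geq|I\cup I'|+|I|+|I'|-n\geq k-1-j.
\]
So at most $3j$ vertical bonds lie outside the good rows.

All singular cuts agree on every post that has a bond in a good row. The other posts have at most $3j$ bonds in total, so there are at most $3j$ of them and they bound at most $12j$ gaps. This has two consequences. First, a term in Lemma~\ref{lem:haru}(2) involves at most $3j+1$ singular cuts, by linear independence. Second, with at most $12j$ exceptions, a full gap is a long line either of every singular cut or of none.

Now apply the marking operators to such a term, using Leibniz's rule, and consider those that act on the factor $\prod(1-u_J)^{-1}$ taken over singular $J$. The exceptional gaps turn this factor into an integer combination of products $\prod(1-u_J)^{-e_J}$ with $e=\sum e_J\leq15j+1$. A gap belonging to every singular cut acts as $\sum_Ju_J\,\partial/\partial u_J$, which becomes $k^{-1}x\,d/dx$ when all $u_J$ are set equal to $x^k$.

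The result is therefore a $\Lambda_k$-combination of series $(x\,d/dx)^a(1-x^k)^{-e}$ with $e\leq15j+1$. Since $1-x^k$ is $t$ times a unit of $\cO[[t]]$, each of these series lies in $(15j)!^{-1}\cD$.
\end{proof}

\begin{lemma}\label{lem:head}
$H_{n_0}$ has a pole of order $k$ at $\zeta$, with leading coefficient $(k-1)!$ times a unit.
\end{lemma}

\begin{proof}
An arrangement with a singular cut now has two vertical bonds in each of $k-1$ rows, and that cut is unique. The order of the pole is at most one more than the number of marked long lines. At least one of the $k$ long lines must be bridged, so the order is at most $k$.

To attain order $k$, exactly one long line is bridged and the others are marked. Connectivity then forces every gap inside either half to be bridged. These configurations are trees, so the computation is the same for $A$ and $T$. In either half, an intermediate level contributes
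\[
\sum_as^ax^{\min(a,0)+|a|}=\frac{s(x-1)}{(1-s)(1-sx)}.
\]
The product $S$ of these factors at $x=\zeta$ and $s=\zeta,\dots,\zeta^{k-2}$ is a unit. There are $k$ choices for the bridged line. By Lemma~\ref{lem:haru}(3), the leading term is
\[
\frac{(-1)^{k-1}\,k\,S^2}{(1-\zeta)^{3k-1}}\cdot\frac{(k-1)!}{(1-x^k)^k}.\qedhere
\]
\end{proof}

Take $m=n_0v$, and let $g$ be the sum of the terms $n<n_0$. Modulo $p^m$, the series $h$ involves only $H_{n_0+j}$ with $j<n_0$. For $j\geq1$ we have $v_p((15j)!)<15j/(p-1)\leq jv$, so by Lemma~\ref{lem:tail} the corresponding term of $h$ lies in $p\cD$. The term $j=0$ lies in $\cD$ and is described by Lemma~\ref{lem:head}. Finally, $m\geq2k/(p-1)$. Thus Theorem~\ref{thm:test}(b) applies, and part (ii) follows.

\subsection{Polygons}

Consider one half of a cut of a polygon or a path, and let $c_j$ be its number of vertical bonds in row $j$. Summing the degrees of its vertices on level $j$ gives
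\begin{equation}\label{eq:parity}
c_{j-1}+c_j\equiv\#\{\text{long lines on level }j\}+\#\{\text{end-points in this half on level }j\}\pmod2.
\end{equation}
So, away from end-points, the cheapest sequence of counts is $1,2,1,2,\dots$. We first compute the factor for this pattern, on both lattices.

Take three consecutive rows with counts $1,2,1$. Put the lower single bond at $a$, the upper one at $0$, and the middle two at $b<c$. Suppose that both levels between these rows carry long lines and have no end-point. On the lower level there are two possibilities.
\begin{itemize}
\item[(I)] The long line ends at $b$, and $a$ is joined to $c$. This needs $b<a$ and has weight $x^{b+|a-c|}$.
\item[(U)] The long line ends at $a$, and $b$ is joined to $c$. This needs $a<b$ and has weight $x^{a+c-b}$.
\end{itemize}
The upper level is the same with $0$ in place of $a$. The choice UU closes a loop. The choice II joins the two long lines to each other and the two single bonds to each other; we call this an \emph{$\alpha$-block}. The choices IU and UI join each single bond to the long line on its own level; we call these \emph{$\beta$-blocks}.

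\begin{lemma}\label{lem:blocks}
Put $\sigma=sx$, $X=x^2$ and $\varphi(u)=u/(1-u^2)$. On the square lattice the two kinds of block have regularised sums
\[
\alpha=\frac{-\sigma}{(1-X)(1-\sigma)^2},\qquad
\beta=\frac{X(1+\sigma+\sigma^2)-\sigma}{(1-X)(1-\sigma)^2}.
\]
On the honeycomb lattice they are
\[
\alpha=\frac{1-2X}{1-X^2}\,\varphi(\sigma)^2,\qquad
\beta=\frac{X^2+2X-1}{1-X^2}\,\varphi(\sigma)^2.
\]
\end{lemma}

\begin{proof}
On the honeycomb lattice $a$ is even and $b,c$ are odd; on the square lattice there is no parity condition.

For IU we have $0<b<a$ and $c>b$. The summand is $\sigma^a$ if $c\leq a$, and $\sigma^aX^{c-a}$ otherwise. On the two lattices the sum is, respectively,
\[
\frac{\sigma^2}{(1-\sigma)^3}+\frac{X\sigma^2}{(1-X)(1-\sigma)^2}
\qquad\text{and}\qquad
\frac{\sigma^4}{(1-\sigma^2)^3}+\frac{X\sigma^2}{(1-X^2)(1-\sigma^2)^2}.
\]
The choice UI gives the same with $\sigma$ replaced by $1/\sigma$. Adding the two gives $\beta$.

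For II, put $d=a-c$ and $d'=-c$, and sum over $b<\min(a,0,c)$. On the square lattice this leaves $\sigma^{d-d'}/(X-1)$, multiplied by $X^{\min(|d|,|d'|)}$ if $d$ and $d'$ are both negative. That quadrant contributes zero, since $d-d'$ runs over all of $\Z$ for each value of the minimum. Apart from the factor $1/(X-1)$, the quadrant $d,d'\geq0$ gives $-\sigma/(1-\sigma)^2$, and each mixed quadrant gives $\sigma/(1-\sigma)^2$.

On the honeycomb lattice $d$ and $d'$ are odd. The factor $1/(X-1)$ becomes $1/(X^2-1)$, and there is an extra factor $X$ unless both are positive. The negative quadrant again gives zero. The other three give $-\varphi(\sigma)^2$, $X\varphi(\sigma)^2$ and $X\varphi(\sigma)^2$.
\end{proof}

We return to square-lattice polygons. By \eqref{eq:parity} all their cuts have even weight. Their generating functions are series in $Z=z^2$, and we apply Theorem~\ref{thm:test} in this variable. Take $k=p^r+1$ with $r\geq1$, take $\xi$ of order $2k$, and put $\zeta=\xi^2$. In this subsection a cut is singular if its weight is divisible by $2k$.

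Given a singular cut, choose one row between each consecutive pair of its first $2k$ long lines. By \eqref{eq:parity} and Lemma~\ref{lem:haru}(1), these rows contain at least
\begin{equation}\label{eq:profile}
2,4,2,4,\dots,4,2
\end{equation}
vertical bonds. So at least $n_0=6k-4$ vertical bonds are needed. If there are exactly $n_0$, the polygon is one of the 2-4-2 polygons of \cite{H2}, each row is split equally, and the singular cut is unique.

Each row with four bonds then has a block in each half. Two $\alpha$-blocks would close a loop with their long lines, and two $\beta$-blocks would close a loop with the arc below. Either mixed choice is allowed. By Lemma~\ref{lem:haru}(3), the polygons with row counts \eqref{eq:profile} have generating function $N(Z)/(1-Z^k)$, where $N\in\Lambda_k$ and
\[
N(\zeta)=\prod_{i=1}^{k-1}2\alpha\beta\,\Big|_{X=\zeta,\ \sigma=\zeta^i}.
\]
For $k=2$ this product would vanish, in agreement with the exceptional case in \cite{H2}.

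Each $\alpha$ is a unit. If $\beta\equiv0\pmod p$, then $\zeta(\sigma+1+\sigma^{-1})\equiv1$. The $r$th power of Frobenius gives the same congruence with the first factor $\zeta$ replaced by $\zeta^{-1}$. Hence $\zeta^2\equiv1$, which is impossible. So $N(\zeta)$ is $2^{k-1}$ times a unit.

For odd $p$, Theorem~\ref{thm:test}(a) now applies with $m=n_0v$. For $p=2$ we need one more lemma. The \emph{profile} of a polygon is the list of its numbers of vertical bonds in successive rows.

\begin{lemma}\label{lem:two}
Suppose that a profile has $n_0+2j$ vertical bonds in total, and that some polygon with this profile has a singular cut. If $j\leq k-1$, then the generating function of all polygons with this profile is divisible by $2^{k-1-j}$.
\end{lemma}

\begin{proof}
Call a row with two vertical bonds \emph{thin}. The part of a polygon between consecutive thin rows consists of two disjoint paths, each crossing every intermediate row an odd number of times. We may replace this part by its mirror image, translating the part above it to fit. If the part is symmetric, the reflection exchanges the two paths, so each of its row counts is $2$ modulo $4$. Therefore, if $d$ of these parts contain a row with four bonds, then $(\Z/2)^d$ acts freely on the polygons with this profile, preserving the number of horizontal bonds.

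Row counts are even, so at most $j$ of the chosen rows exceed the bounds \eqref{eq:profile}. Suppose that $j_1$ of them are in odd positions and $j_2$ in even positions. The $k-j_1$ thin chosen rows bound $k-1-j_1$ disjoint ranges, and all but at most $j_2$ of these contain a row with four bonds. Hence $d\geq k-1-j$.
\end{proof}

For $p=2$ take $m=n_0v+k-1$. Let $g$ be the total contribution of the profiles that have at most $m$ vertical bonds and admit no singular cut. A profile that admits a singular cut and has $j\geq1$ contributes with valuation at least
\[
(n_0+2j)v+k-1-j>m.
\]
So does any profile with more than $m$ bonds. By Lemma~\ref{lem:two} with $j=0$, we have $N/2^{k-1}\in\Lambda_k$, and its value at $\zeta$ is a unit. Thus $\bar h$ has a simple pole at $\bar\zeta$. This completes the proof of part (i).

\subsection{Walks}

Now $p=2$ and the lattice is the honeycomb. Take $k=2^r-1$ with $r\geq3$, and take $\xi$ of order $k$. A half-turn exchanges the two translation classes of vertices. So nontrivial walks from the origin are equinumerous with undirected paths up to translation, and we count the latter.

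\begin{lemma}\label{lem:walkmin}
A path with a singular cut has at least $n_0=3k-5$ vertical bonds. If it has exactly $n_0$, then the singular cut is unique and has long lines on levels $1,\dots,k$. Each half then contains one end-point, on an even level $q$, and has row counts
\[
c_j=2\quad\text{for even $j<q$ and for odd $j>q$},\qquad c_j=1\quad\text{otherwise}\qquad(1\leq j<k).
\]
\end{lemma}

\begin{proof}
A cut of weight at least $2k$ needs at least $4k-2$ vertical bonds, so suppose that the weight is $k$. As $k$ is odd, summing \eqref{eq:parity} shows that each half contains one end-point.

Consider the row just above the $i$th long line, for $1\leq i<k$. Let $q$ be the first $i$ for which this row is above the end-point of a given half, with $q=k$ if there is none. By \eqref{eq:parity}, the count in this row is even when $i<q$ is even and when $i\geq q$ is odd. There are $(k-3)/2$ such $i$ if $q$ is even, and $(k-1)/2$ if $q$ is odd. Each half therefore has at least $k-1+(k-3)/2$ vertical bonds, with equality only in the stated form.

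The cut is determined by which end-point lies in the left half. If the end-points are on the same level, there is no choice. Otherwise, suppose both choices occur, and consider a level strictly between the end-points. One left half would have one vertical bond below this level and two above it, and the other would have two below and one above. This is impossible, since both are initial segments of the posts on that level.
\end{proof}

Let $\rho$ be the value of $(1-x^{2k})H_{n_0}(x)$ at $x=\xi$.

\begin{lemma}\label{lem:walkres}
For all large $r$, the number $\rho$ is twice a unit.
\end{lemma}

\begin{proof}
\emph{The end-point factors.} On the level of its end-point, a half has a long line, a lower bond at an odd abscissa $a$, and an upper bond at $0$. Two of these are joined, and the third leads to the end-point. Let $E_1$, $E_2$ and $E_3$ be the sums for which the third is the upper bond, the long line and the lower bond, respectively.

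A final run attached to the outer vertical bond may go outwards any distance, or inwards less than $|a|$. Its total weight is $(1+x-x^{|a|})/(1-x)$. Hence, with $\sigma=sx$ and sums over odd $a$,
\begin{align*}
E_1&=\sum_{a<0}\sigma^a\,\frac{1+x-x^{-a}}{1-x}=\frac{\varphi(s)-(1+x)\varphi(\sigma)}{1-x},\\
E_2&=\sum_as^ax^{|a|}\sum_{e<\min(a,0)}x^e=\frac{\varphi(s)-\varphi(\sigma)}{1-x},\\
E_3&=\sum_{a>0}s^a\,\frac{1+x-x^a}{1-x}=\frac{(1+x)\varphi(s)-\varphi(\sigma)}{1-x}.
\end{align*}
All the end-point and block factors that occur lie in $\cO$, and each $\alpha$ is a unit.

\emph{Reduction to one term.} Let $\rho(q,q')$ be the contribution with left end-point on level $q$ and right end-point on level $q'$. A row with four vertical bonds lies below both end-points or above both. As for polygons, each such row contributes $2\alpha\beta$. There is at least one such row unless $\{q,q'\}=\{2,k-1\}$, and there are $(k-3)/2\geq2$ of them if $q=q'$. Reflection gives $\rho(q,q')=\rho(q',q)$. Therefore
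\[
\rho\equiv2\rho(2,k-1)\pmod4.
\]

\emph{The transfer matrix.} Build a path counted by $\rho(2,k-1)$ from the bottom. After the left end-point has been placed, there are three open strands: the left vertical bond, the current long line and the right vertical bond. One of them leads to the end-point, and the other two are the ends of an arc. Let $e_1,e_2,e_3$ be the weights of the states in which the left, middle or right strand leads to the end-point. Initially $e_i=E_i$, evaluated at $s=\xi$. From now on $E_i$ denotes this value.

There follow $k-3$ blocks, alternately in the right and left halves. An $\alpha$-block preserves the state. A $\beta$-block on the right closes a loop in state $1$, and turns states $2$ and $3$ into state $1$. The left is symmetric. On the honeycomb lattice the ratio $\mu=\beta/\alpha$ does not depend on the row, and $\mu\equiv1+\xi^4\pmod2$.

Put $U=e_1+e_2$ and $V=e_2+e_3$. Apart from the unit $\alpha$, a right block adds $\mu V$ to $U$, and a left block adds $\mu U$ to $V$. So a right block followed by a left block acts on $(U,V)^{\mathsf T}$ as $M^2$, where
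\[
M=\begin{pmatrix}0&1\\1&\mu\end{pmatrix}.
\]

The right end-point has $s=\xi^{-2}$ and $\sigma=\xi^{-1}$. Since $\varphi(1/u)=-\varphi(u)$, its three factors are $E_3,E_2,E_1$, in that order. They close a loop in states $1,2,3$ respectively, and otherwise complete a path. The final weight is thus
\[
E_3(e_2+e_3)+E_2(e_1+e_3)+E_1(e_1+e_2)\equiv(E_1+E_2)U+(E_2+E_3)V\pmod2.
\]
Modulo $2$, the vector $(E_1+E_2,E_2+E_3)$ equals $\frac{\xi}{1+\xi}\big(\varphi(\xi^2),\varphi(\xi)\big)$. This is a unit multiple of $w^{\mathsf T}=(\xi,1+\xi^2)$. So $\rho(2,k-1)$ is congruent to a unit times $w^{\mathsf T}M^{k-3}w$.

\emph{Non-vanishing.} Work modulo $2$. Then $\xi$ and $\mu\neq0$ lie in $\mathbb{F}_{2^r}$. The eigenvalues of $M$ are distinct and inverse to each other, and raising to the power $2^r$ permutes them. Hence $M^{2^r}=M^{\pm1}$, and $M^{k-3}$ is $M^{-3}$ or $M^{-5}$.

Now $w^{\mathsf T}M^{-3}w$ and $w^{\mathsf T}M^{-5}w$ are the values at $\xi$ of two fixed polynomials over $\mathbb{F}_2$. At argument $0$ we have $w^{\mathsf T}=(0,1)$, $\mu=1$ and $M^3=1$, so both polynomials have constant term $1$. They are therefore nonzero at $\xi$ for all large $r$.
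\end{proof}

Reflection in the vertical axis pairs off all walks from the origin, except the empty walk and the single vertical step. So we may write
\[
\tfrac12\big(C_\lambda(z)-1-\lambda z\big)=f_0(z^2)+zf_1(z^2),
\]
and by Lemma~\ref{lem:haru}(2) both $f_0$ and $f_1$ lie in $\hL$, in the variable $Z=z^2$. The terms with $n<n_0$ contribute elements of $\Lambda_k$. Those with $n>n_0$ are divisible by $2^{m+1}$, where $m=n_0v$. Finally,
\[
\tfrac12z^{n_0}H_{n_0}(z)=\frac{N_0(Z)+zN_1(Z)}{1-Z^k},\qquad N_0,N_1\in\Lambda_k.
\]
By Lemma~\ref{lem:walkres}, at least one of $N_0(\xi^2)$ and $N_1(\xi^2)$ is a unit. So one of $f_0,f_1$ satisfies Theorem~\ref{thm:test}(a) for infinitely many $k$, with $\zeta=\xi^2$. If $C_\lambda$ were D-algebraic, then both would be. This proves part (iii) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion}

The poles found by the Guttmann--Enting test obstruct differential equations for one-variable series, once they are viewed $p$-adically. For directed bond-animals and polygons this settles every positive rational anisotropy except $1$. No method that searches for a polynomial differential equation can solve these weighted models. Since D-finite series remain D-finite under the substitution $y=\lambda x$ \cite{Lip}, part (ii) also shows that $A(x,y)$ and $T(x,y)$ are not D-finite as series in two variables. These two models were left for future work in \cite{H3}.

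We have not solved the isotropic problem, and the information used here cannot solve it alone. The series \eqref{eq:example} has new simple poles with unit residues, so Theorem~\ref{thm:test} applies to it whenever $v_p(\lambda)\geq1$ for some $p$. Nevertheless it is rational at $\lambda=1$.

Two gaps look more accessible. The finite exceptional set in part (ii) comes from the crude bound in Lemma~\ref{lem:tail}. For walks on the square lattice, the ratio $\beta/\alpha$ varies from row to row, and we have not been able to show that the resulting matrix product is nonzero modulo $p$.

\appendix
\section{Haruspicy with cones}\label{sec:haru}

We prove Lemma~\ref{lem:haru}. Parts (1) and (2) recast the section theorem of \cite{H1} in terms of cones defined by order relations; such cones are studied in \cite{BFLR}.

For (1), a gap joins two posts on a common level. So a half that meets two levels contains a vertical bond in every row between them. Each level has at most one gap between the halves, so a cut of weight $w$ spans at least $w-1$ rows.

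For (2), the real placements modulo translation form an open cone $K$, defined by the positivity of the gap lengths. Its closure contains no line, because the gaps connect the posts. On an extreme ray, the gaps of length zero join the posts into exactly two components. So every extreme ray is spanned by the indicator vector $\mathbf{1}_R$ of the right half of a cut.

Triangulate the closure using only its extreme rays. This writes $K$ as a disjoint union of relatively open simplicial cones. In each of them, every placement is uniquely the sum of a point from a finite set and a non-negative integer combination of the generators $\nu\mathbf{1}_R$. Adding the generator of a cut $J$ multiplies the weight by $u_J^\nu$. This proves (2).

The same formula assigns a rational function to any rational cone, with one variable for each coordinate. By the theorem of Lawrence and of Khovanskii and Pukhlikov (see \cite{BP}), there is a linear map from indicator functions of rational polyhedra to rational functions which agrees with the lattice-point series wherever that series converges absolutely. This map defines the regularised sum. It is additive over disjoint unions and multiplicative over products, so it can be computed by subdividing and summing geometric series, as in Section~\ref{sec:proof}. Those computations are identities of rational functions in $s$ and $x$. They may be evaluated at any point where no extreme ray of the original cones has weight $1$.

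For (3), let $\mathbf{1}_R$ belong to the singular cut. Multiply by $1-x^{\nu k}$ and set $x=\xi$. Simplicial cones that do not have $\mathbf{1}_R$ as an edge contribute zero. In the others, the factor for that edge is removed, and no remaining denominator vanishes.

Now project along $\mathbf{1}_R$. Any placements of $L$ and $R$ can be combined by moving them far enough apart. So the image of $K$ is the product of the cones of the two halves, each taken modulo its own translations. Each fibre of the projection meets $K$ in a half-line, whose far part lies in exactly one simplicial cone. That cone has $\mathbf{1}_R$ as an edge, because $\mathbf{1}_R$ spans an extreme ray. The simplicial cones with this edge therefore project to a decomposition of the product.

Since $\xi^{\nu k}=1$, the weight at $x=\xi$ is constant on the placements in each fibre. The surviving terms thus add up to the regularised sum of the product cone, which is the product of the sums of the two halves. \qed

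\begin{thebibliography}{99}

\bibitem{BP} A. Barvinok and J. E. Pommersheim, An algorithmic theory of lattice points in polyhedra, in \emph{New Perspectives in Algebraic Combinatorics}, MSRI Publ. 38 (1999), 91--147.

\bibitem{BMR} M. Bousquet-M\'elou and A. Rechnitzer, Lattice animals and heaps of dimers, \emph{Discrete Math.} 258 (2002), 235--274.

\bibitem{BFLR} A. Boussicault, V. F\'eray, A. Lascoux and V. Reiner, Linear extension sums as valuations on cones, \emph{J. Algebraic Combin.} 35 (2012), 573--610.

\bibitem{Dhar} D. Dhar, Equivalence of the two-dimensional directed-site animal problem to Baxter's hard-square lattice-gas model, \emph{Phys. Rev. Lett.} 49 (1982), 959--962.

\bibitem{GP} S. Garrabrant and I. Pak, Words in linear groups, random walks, automata and P-recursiveness, \emph{J. Comb. Algebra} 1 (2017), 127--144.

\bibitem{GE} A. J. Guttmann and I. G. Enting, Solvability of some statistical mechanical systems, \emph{Phys. Rev. Lett.} 76 (1996), 344--347.

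\bibitem{Lip} L. Lipshitz, D-finite power series, \emph{J. Algebra} 122 (1989), 353--373.

\bibitem{LR} L. Lipshitz and L. A. Rubel, A gap theorem for power series solutions of algebraic differential equations, \emph{Amer. J. Math.} 108 (1986), 1193--1213.

\bibitem{LT} R. Luo and J. Tian, Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field, arXiv:2611.08033 (2026).

\bibitem{H1} A. Rechnitzer, Haruspicy and anisotropic generating functions, \emph{Adv. Appl. Math.} 30 (2003), 228--257.

\bibitem{H2} A. Rechnitzer, Haruspicy 2: The anisotropic generating function of self-avoiding polygons is not D-finite, \emph{J. Combin. Theory Ser. A} 113 (2006), 520--546.

\bibitem{H3} A. Rechnitzer, Haruspicy 3: The anisotropic generating function of directed bond-animals is not D-finite, \emph{J. Combin. Theory Ser. A} 113 (2006), 1031--1049; arXiv:math/0408054.

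\bibitem{Robert} A. M. Robert, \emph{A Course in $p$-adic Analysis}, Springer, 2000.

\bibitem{SS} Y. Sibuya and S. Sperber, Arithmetic properties of power series solutions of algebraic differential equations, \emph{Ann. of Math.} 113 (1981), 111--157.

\bibitem{Tu} Z. C. Tu, Cyclotomic resonances and generic non-D-finiteness of the three-dimensional Ising model, arXiv:2611.37518 (2026).

\end{thebibliography}

\end{document}
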